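# Convex hyperspheres of prescribed mean curvature in flat tori - the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $F$ be a smooth, positive function over a flat $(d+1)$-dimensional torus, where $d\geq2$, and let $c_*=\frac4{27}(85\sqrt{17}-349)=0.2168\ldots$ We show that if $D^2F\leq c_*(\min F)^3$, then $F$ prescribes the mean curvature of at least $d+2$ locally strictly convex hyperspheres, and generically of at least $2^{d+1}$. G. Smith announced the generic count under a two-sided bound with constant $3-2\sqrt2=0.1715\ldots$ We show that, for convex hyperspheres, $c_*$ is the largest constant for which this count holds in all dimensions, and that without a hypothesis on $F$ there may be no convex solution at all.

## 1 - Introduction

**1.1 - Prescribed curvature problems.** Yau [16] asked which functions over Euclidean space prescribe the mean curvature of an embedded sphere. When the function is periodic, the topology of the quotient should force the existence of several solutions. We determine how far this is true for convex solutions.

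Let $d\geq2$, let $n:=d+1$, and let $T:=\mathbb R^n/\Gamma$ be a flat torus. Let $F:T\to\,]0,\infty[$ be smooth, with minimum $F_-$ and maximum $F_+$. We identify $F$ with its lift. Given a hypersurface, $N$ denotes its outward unit normal, $A$ its shape operator, and $H$ the arithmetic mean of its principal curvatures.

A **convex solution** is a convex body $K\subseteq\mathbb R^n$ with smooth boundary along which $H=F$. Solutions are counted modulo $\Gamma$. A solution is **locally strictly convex** (LSC) when $A>0$. Its boundary then projects to an Alexandrov-embedded hypersphere in $T$. Conversely, by Hadamard's theorem, every LSC hypersphere in $T$ lifts to the boundary of a convex body. Solutions are critical points of
$$\mathcal F(K):=\operatorname{Area}(\partial K)-d\int_KF .$$
Non-degeneracy and Morse index refer to the Jacobi operator
$$J:=-\Delta-|A|^2-d\,DF(N).$$

In [13, Theorem 1.1.1], Smith announced that there are at least $2^{d+1}$ Alexandrov-embedded solutions, which in his construction are LSC, for generic $F$ such that
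$$\sup_{x,\,|\xi|=1}|D^2F(x)(\xi,\xi)|<(3-2\sqrt2)F_-^3.\tag{1}$$
That paper develops the analysis needed for a Morse homology of forced mean curvature flows, and defers the rest of the proof to joint work with Macarini. We have not found that work in print, and nothing below depends on it. Denote
$$c_*:=\tfrac4{27}\big(85\sqrt{17}-349\big)=0.2168\ldots$$

**Theorem 1.1.1, Existence.** *Suppose that*
$$D^2F(x)(\xi,\xi)\leq c_*F_-^3\quad\text{for all }x\text{ and all unit }\xi.\tag{2}$$
*Then there are at least $d+2$ LSC solutions. For all $F$ in an open, dense subset of the smooth, positive functions satisfying (2), there are at least $\binom{d+1}{k-1}$ non-degenerate LSC solutions of Morse index $k$ for each $1\leq k\leq d+2$, and hence at least $2^{d+1}$ in all.*

Thus the constant is larger, the lower bound on the Hessian is removed, and solutions are obtained without genericity. The constant cannot be improved, even if the lower bound is restored.

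**Theorem 1.1.2, Optimality.** *For every $c>c_*$, and for all sufficiently large $d$, there exist a flat torus of dimension $d+1$ and a non-empty, open set of smooth, positive functions $F$ over it, each of which satisfies*
$$\sup_{x,\,|\xi|=1}|D^2F(x)(\xi,\xi)|<cF_-^3$$
*and has at most $2^{d+1}-1$ convex solutions.*

Furthermore, some hypothesis is needed in every dimension.

**Theorem 1.1.3, Non-existence.** *For every $d\geq2$, and over every flat torus of dimension $d+1$, there is a non-empty, $C^0$-open set of smooth, positive functions having no convex solution.*

**Remark:** Theorems 1.1.2 and 1.1.3 concern convex solutions only. We do not know whether the counts persist beyond $c_*$ when non-convex Alexandrov-embeddings are included. Nor do we determine the best constant in a fixed dimension, which can exceed $c_*$ (see Section 3.4).

**1.2 - Earlier work.** When $d=1$, Arnold's theorem on magnetic flows over the flat torus [2] gives three solutions, and generically four, for every positive $F$. Theorem 1.1.3 shows that this has no unconditional analogue for convex hypersurfaces.

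Besides [13], the closest work is the degree theory of Rosenberg and Smith [11]. Their count of pinched hyperspheres is an Euler characteristic, which vanishes for tori. Treibergs and Wei [14] solve Yau's problem under radial hypotheses that exclude periodic functions, and Caldiroli and Musina [4] treat small perturbations of constants in $\mathbb R^3$. The min-max theory of Zhou and Zhu [17], the extension of it to Euclidean space by Mazurowski [10], and the volume-constrained minimisation of Goldman and Novaga in periodic media [7] produce hypersurfaces without control of their topology.

**1.3 - Admissible functions.** For $0<\theta<F_-$, denote
$$p(t):=\theta(t-\theta)\frac{dt-\theta}{d-1}.$$
Up to scaling, this polynomial already appears in [11]. We say that $F$ is **$\theta$-admissible** if, at every point, and for every orthonormal pair $(\xi,\nu)$,
$$D^2F(\xi,\xi)-\theta DF(\nu)<p(F).\tag{3}$$
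Theorem 1.1.1 is a special case of the following result.

**Theorem 1.3.1.** *If $F$ is $\theta$-admissible, then there are at least $d+2$ convex solutions with $A>\theta$. If all such solutions are non-degenerate, then at least $\binom{d+1}{k-1}$ of them have Morse index $k$. This non-degeneracy holds for an open, dense subset of the $\theta$-admissible functions.*

The proof does not use the gradient flow of $\mathcal F$, which does not preserve the condition $A\geq\theta$. We work instead in the compact space of all bodies satisfying this condition, and decrease $\mathcal F$ in two ways. If $H>F$ somewhere, we use a contracting flow which almost stops wherever $H<F$. This flow preserves the condition precisely because of (3). If $H\leq F$ everywhere, we move the body linearly towards a ball of radius $1/\theta$ containing it. Section 2 constructs these deformations, Section 3 derives the counts from them, and Section 4 contains the counterexamples.

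## 2 - Descent

**2.1 - Ball-bodies.** In Sections 2 and 3, $F$ is $\theta$-admissible and $R:=1/\theta$. The standard facts about convex bodies used here may be found in [12].

Let $h_K:S^d\to\mathbb R$ be the support function of a compact, convex set $K$. Let $\mathcal K$ be the set of those $K$ for which $R-h_K$ is also the support function of some set $K'$. These are the ball-bodies of radius $R$ (see [3]). The set $\mathcal K$ is closed under Minkowski convex combinations, and $X:=\mathcal K/\Gamma$ is compact in the Hausdorff metric.

The homogeneous extensions of $h_K$ and $h_{K'}$ are convex, and their sum is smooth away from $0$, so both are $C^1$ there. Hence $K$ has a unique boundary point $x_K(\nu)$ with outward normal $\nu$, and this point is continuous in $(K,\nu)$. In particular, $K$ either is a point or has non-empty interior.

When $h_K$ is smooth, the eigenvalues of $W:=\nabla^2h_K+h_K\operatorname{Id}$ are the principal radii of curvature. Let $\mathcal Y\subseteq\mathcal K$ consist of those $K$ for which $h_K$ is smooth and $0<W<R$. These are the smooth bodies with $A>\theta$. The set $\mathcal Y$ is dense in $\mathcal K$, as one sees by averaging $h_K$ over small rotations and then taking a convex combination with the constant $R/2$. We furnish $Y:=\mathcal Y/\Gamma$ with the $C^\infty$ topology.

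Let $w(K)$ be the mean value of $h_K$, and let $s(K)$ be the Steiner point of $K$. Both are continuous and linear in $h_K$. The Steiner point commutes with translations and lies in the relative interior of $K$. We have $0\leq w\leq R$, where $w=0$ only for points and $w=R$ only for balls of radius $R$. Also $\operatorname{Diam}(K)\leq Cw(K)$.

Let $S_{d-1}(K)$ and $S_d(K)$ be the area measures of $K$ over $S^d$. They are weakly continuous in $K$, and for $K\in\mathcal Y$ they are the images of $H\,d\mathrm{Area}$ and $d\mathrm{Area}$ under the Gauss map. The signed measure
$$\mu_K:=S_{d-1}(K)-(F\circ x_K)\,S_d(K)$$
is thus weakly continuous over $\mathcal K$. Along any smooth path in $\mathcal Y$,
$$\partial_t\mathcal F(K_t)=d\int\partial_th_{K_t}\,d\mu_{K_t}.\tag{4}$$

**Lemma 2.1.1.** *If $K\in\mathcal K$ is not a point and $\mu_K=0$, then $K$ is a convex solution.*

**Proof:** For $K\in\mathcal Y$ and any smooth vector field $V$, the first variation formula reads
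$$\int\big(\operatorname{div}V-\langle D_\nu V,\nu\rangle\big)(x_K(\nu))\,dS_d=d\int\langle V(x_K(\nu)),\nu\rangle\,dS_{d-1}.$$
By continuity, it holds throughout $\mathcal K$. When $\mu_K=0$, it states that $\partial K$, which is locally a Lipschitz graph, is a weak solution of $H=F$. Since the gradient is bounded, this equation is uniformly elliptic, and $\partial K$ is smooth by the De Giorgi-Nash and Schauder estimates [6]. $\square$

Let $Z\subseteq X$ denote the set of convex solutions lying in $\mathcal K$.

**2.2 - The least principal curvature.** Let $\beta>0$ be the minimum of the difference between the two sides of (3). The next computation is the usual application of Simons' identity (compare [11] and [13]).

**Lemma 2.2.1.** *Suppose that a hypersurface satisfies $A\geq\theta$, and that $A\xi=\theta\xi$ for a unit vector $\xi$ at some point. Then, at that point,*
$$\operatorname{Hess}(H-F)(\xi,\xi)\geq p(H)-p(F)+\beta.$$
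*In particular, $Z\subseteq Y$.*

**Proof:** Extend $\xi$ by radial parallel transport. Since $\langle A\xi,\xi\rangle$ has a minimum at the given point, $\langle(\Delta A)\xi,\xi\rangle\geq0$. Simons' identity is $\Delta A=d\operatorname{Hess}(H)+dHA^2-|A|^2A$. Together with $|A|^2\geq\theta^2+(dH-\theta)^2/(d-1)$, it yields
$$\operatorname{Hess}(H)(\xi,\xi)\geq\tfrac1d|A|^2\theta-H\theta^2\geq p(H).$$
On the other hand, $\operatorname{Hess}(F)(\xi,\xi)=D^2F(\xi,\xi)-\theta DF(N)\leq p(F)-\beta$. This proves the inequality. For a solution it would read $0\geq\beta$, so every solution in $\mathcal K$ satisfies $A>\theta$. $\square$

**2.3 - A contracting flow.** For $0<\epsilon<1/2$, denote
$$\phi(t):=\epsilon\log(1+e^{t/\epsilon})+\epsilon .$$
This function is convex, and
$$t_++\epsilon\leq\phi(t)\leq t_++2\epsilon,\qquad 0<\phi'(t)\leq\min(1,e^{t/\epsilon}),\qquad \phi'(0)=\tfrac12 .$$
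Consider the flow
$$\partial_th=-V,\qquad V:=\phi(H-F).\tag{5}$$

**Lemma 2.3.1.** *Let $\epsilon$ be sufficiently small, and let $0<a\leq1/4$. If $K\in\mathcal Y$ contains a ball of radius $4a$, then the solution $K_t$ of (5) starting at $K$ exists and lies in $\mathcal Y$ for $0\leq t\leq a^2$. It depends continuously on $(K,t)$, and its Hausdorff distance from $K$ is at most $R\sqrt t/a$.*

**Proof:** Since $H=\frac1d\operatorname{Tr}(W^{-1})$, the equation is strictly parabolic, and has a solution for short time. The bodies $K_t$ decrease. We establish three estimates.

*The condition $A>\theta$ is preserved.* We use Hamilton's maximum principle for tensors [8]. In the normal parametrisation, $\partial_tA=\operatorname{Hess}(V)+VA^2$. At a first point where $A\xi=\theta\xi$ for some unit $\xi$, the convexity of $\phi$ and Lemma 2.2.1 give
$$0\geq\langle(\partial_tA)\xi,\xi\rangle\geq\phi'(H-F)\big(p(H)-p(F)+\beta\big)+\theta^2\epsilon.$$
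The polynomial $p$ is non-negative and increasing over $[\theta,\infty[$. There is therefore $b>0$, independent of $\epsilon$, such that the right-hand side is positive whenever $H-F\geq-b$. When $H-F<-b$, it is at least $\theta^2\epsilon-e^{-b/\epsilon}p(F_+)$, which is positive for small $\epsilon$. This is absurd.

*The displacement is small.* Suppose that $K$ contains the ball of radius $\varrho\leq1$ about $q$. At a positive minimum $m$ of $h-\langle q,\cdot\rangle$, we have $W\geq m$, so that $V\leq 1/m+1$. This is at most $2/m$ when $m\leq1$. Thus $K_t$ contains the ball of radius $\sqrt{\varrho^2-4t}$ about $q$.

Place the origin at the centre of the given ball, and set $\lambda:=\sqrt t/2a\leq1/2$. By convexity, $K$ contains the ball of radius $2\sqrt t$ about each point of $(1-\lambda)K$. Hence $(1-\lambda)K\subseteq K_t\subseteq K$. This gives the distance estimate, and shows that $h\geq2a$.

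*The curvature is bounded above.* We use Tso's function [15], $Q:=V/(h-a)$. We have
$$\partial_tV=\phi'\Big(\tfrac1d\operatorname{Tr}\big(W^{-2}(\nabla^2V+V\operatorname{Id})\big)+DF(\nabla V+V\nu)\Big).$$
At a spatial maximum of $Q$, we have $\nabla V=Q\nabla h$ and $\nabla^2V+V\operatorname{Id}\leq Q(W-a)$. Since $|A|^2\geq dH^2$, it follows that
$$\partial_tQ\leq\frac{\phi'Q}{h-a}\big(H-aH^2+C\big)+Q^2.$$
When $Q$ is large, $H\geq aQ-1$ and $\phi'\geq1/2$, so the right-hand side is negative. Hence $Q$ and $H$ are bounded.

Thus $W$ is bounded above and away from zero. The equation is therefore uniformly parabolic, and it is concave in $\nabla^2h$. For such equations, bounds on the second spatial derivatives and on the time derivative imply interior $C^{2,\alpha}$ bounds (Krylov [9]). Schauder estimates then bound all higher derivatives. The solution therefore extends to $[0,a^2]$, and, being a smooth solution of a strictly parabolic equation, it depends continuously on its initial data. $\square$

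**2.4 - Regular points.** For $K\in\mathcal K$, denote
$$u_K:=\langle s(K),\cdot\rangle-h_K,\qquad v_K:=R+u_K.$$
The paths $h_K+tu_K$ and $h_K+tv_K$, for $0\leq t<1$, preserve $\mathcal Y$. The first shrinks $K$ towards its Steiner point, and the second expands it towards the ball of radius $R$ about that point. Observe that $v_K$ is the support function of $K'-s(K')$. It is therefore everywhere positive unless $w(K)=R$.

**Lemma 2.4.1.** *There exists $\delta\in\,]0,R/2[$ such that $\int u_K\,d\mu_K<0$ when $0<w(K)\leq\delta$, and $\int v_K\,d\mu_K<0$ when $R-\delta\leq w(K)<R$.*

**Proof:** Minkowski's formula gives $\int u_K\,dS_{d-1}=-\operatorname{Area}(\partial K)$. Hence
$$\int u_K\,d\mu_K\leq-\operatorname{Area}(\partial K)\big(1-F_+\operatorname{Diam}(K)\big),$$
which proves the first assertion.

Now let $w(K_j)$ increase to $R$. The functions $v_{K_j}/(R-w(K_j))$ are non-negative support functions of mean $1$. They therefore subconverge uniformly to a non-negative function of mean $1$. Modulo $\Gamma$, the bodies $K_j$ subconverge to a ball of radius $R$, for which $\mu$ has density $R^d(\theta-F)<0$. The second assertion follows. $\square$

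Choose $M>\max_X|\mathcal F|$. Let $\psi:[0,R]\to[0,3M]$ be continuous, equal to $3M$ at both end-points, zero over $[\delta,R-\delta]$, and monotone over each of the two remaining intervals. Define
$$G:=\mathcal F-\psi\circ w.$$
Then $G<-M$ at points and at balls of radius $R$, whilst $G=\mathcal F$ near $Z$.

The following definition is modelled on the non-smooth critical point theory of Degiovanni and Marzocchi [5]. We call $K_0\in X$ **regular** if there exist a neighbourhood $U$ of $K_0$ in $X$, constants $\tau,\sigma,C>0$, and a continuous map $\Phi:(U\cap Y)\times[0,\tau]\to Y$ such that
$$G(\Phi_tK)\leq G(K)-\sigma t,\qquad\operatorname{dist}(\Phi_tK,K)\leq C\sqrt t.$$

**Lemma 2.4.2.** *Every $K_0\in X\setminus Z$ with $0<w(K_0)<R$ is regular.*

**Proof:** If $w(K_0)\leq\delta$, use the path $h_K+tu_K$. If $w(K_0)\geq R-\delta$, use the path $h_K+tv_K$. By (4), Lemma 2.4.1 and the continuity of $\mu$, the functional $\mathcal F$ decreases at a definite rate for $(K,t)$ near $(K_0,0)$. Moreover, $\psi\circ w$ does not decrease.

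Otherwise $G=\mathcal F$ near $K_0$, and $\mu_{K_0}\neq0$ by Lemma 2.1.1. If $\mu_{K_0}\leq0$, then $\int v_{K_0}\,d\mu_{K_0}<0$, and we again use the path $h_K+tv_K$.

In the remaining case, there exist a continuous function $\zeta:S^d\to[0,1]$, a constant $\sigma'>0$, and a neighbourhood $U'$ of $K_0$ over which $G=\mathcal F$ and $\int\zeta\,d\mu_K>\sigma'$. Then $\int_{\partial K}(H-F)_+>\sigma'$ throughout $U'\cap Y$. By Lemma 2.3.1, there exist $U$ and $\tau$, independent of $\epsilon$, such that the flow (5) starting in $U\cap Y$ remains in $U'$ up to time $\tau$. Let $B$ be the area of the sphere of radius $R$. The Cauchy-Schwarz inequality gives
$$\partial_t\mathcal F=-d\int_{\partial K_t}(H-F)\,\phi(H-F)\leq-\frac{d\sigma'^2}{B}+2d\epsilon F_+B,$$
which is negative for small $\epsilon$. $\square$

## 3 - Morse theory

**3.1 - Min-max values.** Homology is taken with coefficients in $\mathbb Z_2$. Denote $Y^c:=\{K\in Y\mid G(K)<c\}$ and $Z_c:=Z\cap G^{-1}(c)$.

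**Lemma 3.1.1, Deformation.** *Let $c\geq-M$, and let $U\subseteq X$ be an open set containing $Z_c$. There exist $\epsilon>0$ and a homotopy $\eta_t:Y\to Y$, starting at the identity, such that $G\circ\eta_t\leq G$ and $\eta_1(Y^{c+\epsilon})\subseteq Y^c\cup U$.*

**Proof:** Choose an open set $U_0\supseteq Z_c$ whose closure lies in $U$. The compact set $G^{-1}(c)\setminus U_0$ consists of regular points. Cover it by open sets $U_1,\dots,U_m$ such that the closure of $U_i$ lies in a neighbourhood carrying a deformation $\Phi^i$ as in Section 2.4. Let $\chi_i:X\to[0,1]$ be continuous, supported in that neighbourhood, and equal to $1$ near $\overline{U_i}$.

Let $\eta_t$ be the composition of the maps $K\mapsto\Phi^i_{t\tau\chi_i(K)}(K)$. For small $\tau$, the total displacement is uniformly small. Points starting in $U_0$ therefore remain in $U$, and points starting in $U_i$ remain in $\{\chi_i=1\}$. For the latter, $G$ decreases by at least $\tau\min_i\sigma_i$. It suffices to take $\epsilon$ less than this number, and so small that $U_0,\dots,U_m$ cover $G^{-1}([c,c+\epsilon])$. $\square$

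For non-zero $\alpha\in H_*(Y,Y^{-M})$, let $c(\alpha)$ be the infimum of all $c\geq-M$ such that $\alpha$ comes from $H_*(Y^c,Y^{-M})$. Since cycles are compact, $\alpha$ comes from $Y^c$ if and only if $c(\alpha)<c$. By Lemma 3.1.1,
$$\alpha\text{ comes from }H_*\big(Y^{c(\alpha)}\cup(U\cap Y),\,Y^{-M}\big)\text{ for every open }U\supseteq Z_{c(\alpha)}.\tag{6}$$
In particular, $Z_{c(\alpha)}\neq\emptyset$.

Let $I:=[t_0,R-t_0]$, where $t_0>0$ is small. Sending $(q,t)$ to the ball of radius $t$ about $q$ defines a map
$$\iota:(T\times I,T\times\partial I)\to(Y,Y^{-M}).$$
The map $(s,w)$ sends $(Y,Y^{-M})$ into $\big(T\times[0,R],\,T\times([0,\delta]\cup[R-\delta,R])\big)$, and $(s,w)\circ\iota$ induces an isomorphism in homology. Thus $\iota_*$ is injective, and its image $\mathcal V_k$ in degree $k$ has dimension $\binom n{k-1}$.

**Lemma 3.1.2.** *$Z$ has at least $d+2$ elements.*

**Proof:** We use the argument of Lusternik and Schnirelmann, and may suppose that $Z$ is finite. Let $\alpha_0$ be the image under $\iota_*$ of the fundamental class, let $\omega_1,\dots,\omega_n$ be a basis of $H^1(T)$, and set $\alpha_i:=s^*\omega_i\frown\alpha_{i-1}$. Applying $(s,w)_*$ shows that each $\alpha_i$ is non-zero.

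Let $c:=c(\alpha_{i-1})$, and let $U$ be a disjoint union of small neighbourhoods of the points of $Z_c$. Then $s^*\omega_i$ is represented by a cocycle vanishing over $U\cap Y$. By (6) and subdivision, $\alpha_{i-1}$ is represented by the sum of a chain in $Y^c$ and a chain in $U\cap Y$. The cap product annihilates the second chain, so $c(\alpha_i)<c$. We obtain $n+1$ distinct levels, each containing an element of $Z$. $\square$

**3.2 - Non-degenerate solutions.** The Hausdorff topology is too weak for the usual Morse lemma, and we use the following substitute.

**Lemma 3.2.1.** *Let $K_0\in Z_c$ be non-degenerate, of Morse index $j$. If $U$ is a sufficiently small neighbourhood of $K_0$ in $X$, then the map*
$$H_k(U\cap Y,U\cap Y^c)\to H_k(Y,Y^c)$$
*has rank at most $1$ when $k=j$, and vanishes otherwise.*

**Proof:** Write the radial function of a nearby body about an interior point of $K_0$ as $\rho_0+u$. Since the bodies are convex and $K_0$ is smooth, $\|u\|_{C^1}$ is as small as we wish when $U$ is small.

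The functional $\mathcal F$ is the integral over $S^d$ of a smooth function of $(x,u,\nabla u)$. Let $Q$ be its second variation at $0$, and let $\|\cdot\|$ be the $H^1$ norm. As $\|u\|_{C^1}\to0$,
$$\mathcal F(u)=c+\tfrac12Q(u,u)+o(\|u\|^2),\qquad D\mathcal F(u)z=Q(u,z)+o(\|u\|\,\|z\|).$$
Write $u=u_-+u_+$ according to the negative and positive spectral subspaces $E_\pm$ of $Q$. The space $E_-$ has dimension $j$ and consists of smooth functions, and $\pm Q$ is coercive over $E_\pm$. Consider the homotopy
$$u_t:=(1+t)u_-+(1-t)u_+=(1-t)u+2tu_-,\qquad 0\leq t\leq1.$$

We first show that it remains in $Y$. The condition $A>\theta$ has the form
$$\mathcal M[u]:=-\nabla^2u+P(x,u,\nabla u)>0,$$
where $P$ is smooth. Furthermore,
$$\mathcal M[u_t]=(1-t)\mathcal M[u]+t\mathcal M[2u_-]+O(t\|u\|_{C^1}).$$
Since $\mathcal M[0]>0$ and $u_-$ is small in $C^2$, the term $\mathcal M[2u_-]$ has a uniform positive lower bound. Thus $\mathcal M[u]>0$ implies $\mathcal M[u_t]>0$.

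Next, if $\mathcal F(u)<c$, then $u_-\neq0$ and $\|u_+\|\leq C\|u_-\|$. Consequently,
$$\partial_t\mathcal F(u_t)=(1+t)Q(u_-,u_-)-(1-t)Q(u_+,u_+)+o(\|u_-\|^2)<0.$$
The inclusion of pairs is therefore homotopic to the map $u\mapsto2u_-$. This map factors through $(B,B\setminus\{0\})$, where $B$ is a small ball in $E_-$, and the result follows. $\square$

The principal curvatures of any element of $Z$ lie in $[\theta,dF_+]$. By Schauder estimates, $Z$ is compact in the $C^\infty$ topology, and this remains true as $F$ varies along a convergent sequence.

**Lemma 3.2.2.** *If every element of $Z$ is non-degenerate, then at least $\binom n{k-1}$ of them have Morse index $k$.*

**Proof:** By compactness and the inverse function theorem, $Z$ is finite. Let $\mathcal V_k^{\leq c}$ and $\mathcal V_k^{<c}$ be the subspaces of $\mathcal V_k$ defined by $c(\alpha)\leq c$ and $c(\alpha)<c$ respectively. The kernel of $\mathcal V_k^{\leq c}\to H_k(Y,Y^c)$ is $\mathcal V_k^{<c}$. By (6), excision and Lemma 3.2.1, the rank of this map is at most the number of elements of $Z_c$ of index $k$. The result follows upon summing over $c$. $\square$

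**3.3 - Genericity.** By compactness, the $\theta$-admissible functions for which every element of $Z$ is non-degenerate form an open set. We now show that this set is dense.

Let $K\in Z$, and let $\gamma\in\Gamma\setminus\{0\}$. The set of points $x\in\partial K$ such that $x+\gamma\in\partial K$ has empty interior in $\partial K$. Otherwise, two distinct points of $\partial K$ would have the same outward normal, since the normal is determined locally by the condition $A>0$. As only finitely many $\gamma$ are relevant, an open, dense subset of $\partial K$ consists of points which are not identified in $T$ with any other point of $\partial K$. Hence no non-zero element of $\operatorname{Ker}(J)$ is orthogonal to all of $C^\infty(T)$.

By compactness, there is a finite-dimensional subspace $E\subseteq C^\infty(T)$ which spans the cokernel of $J$ at every element of $Z$. The pairs $(K,f)$ near $Z\times\{0\}$, with $f\in E$, which solve $H=F+f$ then form a smooth, finite-dimensional manifold. For small $f$, it contains all solutions with $A\geq\theta$. These solutions are all non-degenerate whenever $f$ is a regular value of the projection onto $E$. Density now follows from Sard's theorem. Together with Lemmas 3.1.2 and 3.2.2, this proves Theorem 1.3.1. $\square$

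**3.4 - The constant.** For $t\geq0$, set $z:=t/\sqrt{2(1+t^2)}$. Then
$$\left(\frac{\sqrt2\,t+2\sqrt{1+t^2}}{(1+t^2)^2}\right)^2=4(1+z)^2(1-2z^2)^3.$$
The right-hand side is greatest when $8z^2+6z-1=0$, that is, when $z=(\sqrt{17}-3)/8$. Its maximum value is $27(349+85\sqrt{17})/4096=1/c_*$. Let $t_*=0.2025\ldots$ be the corresponding value of $t$. Thus
$$m(t):=(1+t^2)^2-\sqrt{2c_*}\,t-2\sqrt{c_*(1+t^2)}\geq0,\qquad m(t_*)=0.\tag{7}$$

**Proof of Theorem 1.1.1:** Rescale so that $F_-=1$, and set $\theta:=\sqrt{c_*/(1+t_*^2)}<1$. The function
$$q(t):=(1+t^2)(1+t^2-\theta)-\sqrt{2c_*}\,t-\frac{c_*}\theta=m(t)-\Big(\sqrt{\theta(1+t^2)}-\sqrt{c_*/\theta}\Big)^2$$
is convex by the first expression. By the second, $q(t_*)=q'(t_*)=0$. Hence $q\geq0$.

At a given point, write $F=1+t^2$. By (2) and Taylor's theorem, $1\leq F+\lambda DF(\nu)+c_*\lambda^2/2$ for all $\lambda\in\mathbb R$ and all unit $\nu$. Thus $|DF|\leq\sqrt{2c_*}\,t$, and
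$$D^2F(\xi,\xi)-\theta DF(\nu)\leq c_*+\theta\sqrt{2c_*}\,t\leq\theta F(F-\theta)<p(F).$$
Therefore $F$ is $\theta$-admissible, and Theorem 1.3.1 applies. The generic statement follows because admissibility is an open condition, and because adding a positive constant to $F$ makes (2) strict. $\square$

**Remark:** The last inequality leaves room for improvement in each fixed dimension. When $d=2$, for example, the choice $\theta=2F_-/5$ allows $c_*$ to be replaced by $0.35$.

## 4 - Counterexamples

**4.1 - Convex solutions.** Throughout this section, the prescribing functions are positive and at most $2$. The principal curvatures of any convex solution then lie in $[0,2d]$. By Blaschke's rolling theorem, the solution contains a ball of radius $1/2d$ tangent at any given boundary point.

Consequently, any sequence of convex solutions whose boundaries meet a fixed ball subconverges locally in $C^1$, with uniform $C^{1,1}$ bounds, to a closed convex set, which may be unbounded. If the prescribing functions converge locally in $C^1$, then the convergence is locally $C^{2,\alpha}$ and the limit solves the limiting equation.

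For a unit vector $\omega$, denote $N_\omega:=\langle N,\omega\rangle$. Since area is invariant under translations, solutions satisfy
$$JN_\omega=-d\,\partial_\omega F,\qquad\text{and, when compact,}\qquad\int_K\partial_\omega F=0.\tag{8}$$

**Lemma 4.1.1.** *There exists $\delta_0=\delta_0(d)>0$ with the following property. Suppose that $F\leq2$ and $F^2-|DF|\geq1/2$. Let $K$ be a closed convex set whose boundary is smooth and satisfies $H=F$. If $0\in\partial K$, $N(0)=-\omega$ and $[0,\infty[\,\omega\subseteq K$, then $\sup|\partial_\omega F|\geq\delta_0$.*

**Proof:** Since $K$ contains the ray, $u:=-N_\omega$ is non-negative. By (8), and since $|A|^2\geq dF^2$,
$$\Delta u+\tfrac d2u\leq d\sup|\partial_\omega F|.$$
Let $\varphi:=\exp(-\lambda\sqrt{1+|x|^2})$. As $H\leq2$, we may choose $\lambda=\lambda(d)>0$ such that $|\Delta\varphi|\leq d\varphi/4$ over $\partial K$. By convexity, the area of $\partial K$ in a ball of radius $\varrho$ is at most $C(d)\varrho^d$. We may therefore integrate by parts to obtain
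$$\int u\varphi\leq4\sup|\partial_\omega F|\int\varphi\leq C(d)\sup|\partial_\omega F|.$$
Since $u(0)=1$ and the curvature is bounded, the left-hand side has a positive lower bound depending only on $d$. $\square$

We apply this lemma at an end-point of a diameter, where the outward normal points along the diameter. Write $x=(x_1,x')$ and $r:=|x'|$.

**Lemma 4.1.2.** *If $F$ depends only on $(x_1,r)$ and is non-increasing in $r$, then every convex solution is rotationally symmetric about the line through its barycentre parallel to the $x_1$-axis.*

**Proof:** We use Alexandrov's reflection method [1]. Let $\omega$ be orthogonal to the axis, with its sign chosen so that the barycentre lies in $\{\langle x,\omega\rangle\geq0\}$. Move the hyperplane $\{\langle x,\omega\rangle=\lambda\}$ in from $\lambda=+\infty$. It reaches its critical position no later than the barycentre, and so at some $\lambda\geq0$.

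Reflection of the outer cap then does not increase $r$, so the reflected cap satisfies $H\leq F$. This cap lies inside $K$ and touches $\partial K$. By the strong maximum principle or Hopf's lemma, $K$ is symmetric about the hyperplane, which therefore contains the barycentre. $\square$

We also use Alexandrov's theorem that compact, embedded hypersurfaces of constant mean curvature are round.

**4.2 - Oscillating functions.**

**Proof of Theorem 1.1.3:** Choose the $x_1$-axis parallel to a vector of the dual lattice, and fix $b\in\,]1/d,1[$. We show that, for large $m$, no function within $1/m$ of $1+b\cos(mx_1)$ in the $C^0$ norm has a convex solution. Since this function descends to $T$ for arbitrarily large $m$, this proves the theorem.

Suppose the contrary, and let $K_j$ be solutions with $m_j\to\infty$. Translate $K_j$ so that $0$ is an end-point of a diameter. Its mean curvature is then $1+b\cos(m_jx_1+a_j)+o(1)$. Let $K$ be a limit. In local graph charts the mean curvatures converge weakly, so that $H\geq1-b$ almost everywhere over $\partial K$.

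In particular, $\partial K$ has no open flat piece. The set where $N$ is parallel to the $x_1$-axis, which consists of at most two convex faces, thus has measure zero. Elsewhere $x_1$ is a local coordinate, and the Riemann-Lebesgue lemma gives $H=1$. Hence $\partial K$ is smooth, of constant mean curvature $1$. By Lemma 4.1.1, the diameters of the $K_j$ are bounded, so $K$ is a unit ball.

Near a point of $\partial K$ whose tangent plane contains the $x_1$ direction, write $\partial K_j$ and $\partial K$ as graphs of convex functions $u_j$ and $u$ over that plane. The equation has the form $a^{kl}(Du_j)\partial_{kl}u_j=dF_j$, where $a^{kl}(0)=\delta^{kl}$. Set
$$v_j:=u_j-u+\frac{db\cos(m_jx_1+a_j)}{m_j^2\,a^{11}(Du)}.$$
Since $Du_j\to Du$ and $D^2u_j$ is bounded, both $v_j$ and $a^{kl}(Du)\partial_{kl}v_j$ tend uniformly to zero. By interior $W^{2,2}$ estimates,
$$\partial_{11}u_j=\partial_{11}u+\frac{db\cos(m_jx_1+a_j)}{a^{11}(Du)}+o(1)\quad\text{in }L^2_{\rm loc}.$$
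At the base point, $\partial_{11}u=a^{11}(Du)=1$. Since $db>1$, it follows that $\partial_{11}u_j$ is somewhere negative for large $j$, contradicting convexity. $\square$

**4.3 - The missing solution.** Fix $c>c'>c_*$. We construct a saddle point of the prescribing function which carries no convex solution. Set
$$r_0:=\frac1{1+t_*^2}=0.96\ldots,\qquad r_1:=r_0+t_*\sqrt{2/c_*}=1.57\ldots,$$
and define the even, $C^{1,1}$ function
$$g_0(r):=\begin{cases}\frac{c_*}4(r_1^2-2r^2)&\text{if }|r|\leq r_1/2,\\ \frac{c_*}2(r_1-|r|)_+^2&\text{if }|r|\geq r_1/2.\end{cases}$$
Then $g_0(r_0)=t_*^2$ and $g_0'(r_0)=-\sqrt{2c_*}\,t_*$. By (7),
$$(1+g_0(r_0))^2+g_0'(r_0)=2\sqrt{c_*(1+g_0(r_0))}.$$

Mollifying $g_0$ at a small scale yields a smooth, even function $g$ with $|g''|\leq c_*$. It is strictly decreasing over $[0,r_2]$ and vanishes beyond $r_2$, where $r_2$ is close to $r_1$. The function $r(1+g(r))$ has positive derivative, and takes the value $1$ at a unique point $\bar r$, which is close to $r_0$. Since $c'>c_*$, we may suppose that
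$$b_1^2<4b_2,\quad\text{where}\quad b_1:=1+g(\bar r)+\bar rg'(\bar r),\quad b_2:=c'\bar r.\tag{9}$$

Let $\chi$ be smooth and non-increasing, with $\chi=1$ for $r\leq1$ and $\chi=0$ for $r\geq3/2$. For small $\eta>0$, let $f$ be smooth and even, with
$$f(0)=0,\qquad f''(0)=c',\qquad|f''|\leq c',\qquad f'>0\text{ over }]0,\eta[,\qquad f'=0\text{ over }[\eta,\infty[.$$
Define
$$\Xi(x):=g(r)+\chi(r)f(x_1).$$
This function is strictly decreasing in $r$ over $[0,r_2]$ and vanishes beyond. Since $|g'|\leq c_*r$, its Hessian has operator norm at most $c'+O(\eta)$, independently of $d$. We fix $\eta$ so that this bound is less than $c$, and so that $0\leq\Xi\leq1/5$ and $|D\Xi|\leq1/5$.

**Lemma 4.3.1.** *For sufficiently large $d$, the function $F=1+\Xi$ has no convex solution which is rotationally symmetric about the $x_1$-axis and meets $\{x_1=0\}$.*

**Proof:** Write such a solution as $\{r\leq\rho(x_1)\}$. Its principal curvatures are $k:=1/(\rho\sqrt{1+\rho'^2})$, with multiplicity $d-1$, and the curvature $dF-(d-1)k\geq0$ of the profile. The equation $H=F$ gives $(\rho^dk)'=dF\rho^{d-1}\rho'$. Hence the flux
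$$\mathcal I(t):=\rho^dk-d\int_0^\rho F(t,r)r^{d-1}dr\tag{10}$$
satisfies $\mathcal I'=-df'(t)\int_0^\rho\chi(r)\, r^{d-1}dr$. It vanishes at both ends of the profile, is non-decreasing for $t<0$, and is non-increasing for $t>0$. Thus $\mathcal I\geq0$. Since $F$ is non-increasing in $r$, this gives $k\geq F$. Together with convexity,
$$F\leq k\leq\frac d{d-1}F.\tag{11}$$
In particular, $\rho\leq1$, and the curvature of the profile is at most $F\leq2$. Since $\chi=1$ over $[0,1]$, extending $\rho$ by zero gives
$$\rho(0)^{d-1}\geq\mathcal I(0)=\int_0^\eta f'\rho^d\,dt=\int_{-\eta}^0|f'|\rho^d\,dt.\tag{12}$$

Suppose that solutions exist for arbitrarily large $d$. Their profile curves subconverge locally in $C^1$ to the $C^{1,1}$ boundary of a planar convex set with non-empty interior which meets $\{t=0\}$. We denote its profile again by $\rho$. By (11),
$$(1+\rho'^2)^{-1/2}=\rho\,\big(1+g(\rho)+f(t)\big),\tag{13}$$
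and the tangent is vertical only on the axis. Taking $d$-th roots in (12) shows that $\rho(0)\geq\rho(t)$ for $0<|t|<\eta$. Thus $\rho(0)>0$, and $\rho$ is $C^{1,1}$ near $0$, where it has a maximum. By (13), $\rho(0)=\bar r$.

Set $v:=\bar r-\rho\geq0$. Expanding (13) as $t\to0$ gives
$$(1+o(1))\,v'^2=(2b_1+o(1))\,v-(b_2+o(1))\,t^2.$$
The number $\ell:=\limsup_{t\downarrow0}2v/t^2$ is finite, and $\ell\leq\limsup_{t\downarrow0}|v'|/t$. Hence $\ell^2\leq b_1\ell-b_2$. This is impossible by (9). $\square$

**4.4 - A periodic function.** Fix $d$ as in Lemma 4.3.1. We place the saddle in a large torus. To exclude long solutions, we also add a small step in each coordinate direction.

Let $S:\mathbb R\to[0,1]$ be smooth and non-decreasing, with $S=0$ over $]-\infty,-1]$ and $S=1$ over $[1,\infty[$. Let $P:[0,1]\to[0,1]$ be smooth, with $P'>0$ over $]0,1[$, $P(t)=t^2$ near $0$, and $P(t)=1-(1-t)^2$ near $1$. Set $\varepsilon_1:=1$, and $\varepsilon_i:=-1$ for $i\geq2$. For large $L$, and for $x\in[-L,L]^n$, define
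$$F_L(x):=1+\Xi(x)+\sum_{i=1}^n\varepsilon_i\Big(\lambda2^{-i}S(|x_i|-L/2)+L^{-1}P(|x_i|/L)\Big).$$
This is a smooth function over $\mathbb R^n/2L\mathbb Z^n$. Let $\mathcal U_L$ be the open set of smooth functions $F$ over this torus such that $\|F-F_L\|_{C^2}<L^{-4}$.

We fix $\lambda>0$ so small that $\lambda\sup|S'|<\delta_0$, and so that, for all large $L$, every $F\in\mathcal U_L$ satisfies
$$\tfrac12\leq F\leq2,\qquad F^2-|DF|\geq\tfrac12,\qquad\sup|D^2F|<cF_-^3.$$
We call the lines $\mathbb R\times\{y\}$, for $y\in2L\mathbb Z^d$, **ridges**, and the points of $L\mathbb Z^n$ **corners**. There are $2^n$ corners modulo the lattice.

From now on, $L=L_j$ tends to infinity, $F_j\in\mathcal U_{L_j}$, and $K_j$ is a convex solution for $F_j$. We pass to subsequences without comment. Any sequence of translates of the $F_j$ subconverges locally in $C^2$ to a smooth function.

**Lemma 4.4.1.** *The diameters of the $K_j$ are bounded.*

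**Proof:** Suppose that they tend to infinity. Let $[p_j,q_j]$ be a diameter of $K_j$, and let $\omega$ be the limit of its directions.

Apply Lemma 4.1.1 to the limits of $K_j-p_j$ and $K_j-q_j$. Away from the ridges, the limiting prescribing function has gradient at most $\lambda\sup|S'|<\delta_0$. Thus $p_j$ and $q_j$ each remain at bounded distance from a ridge.

Suppose that this is the same ridge. Then $\omega$ is parallel to the $x_1$-axis. Since $\partial_1\Xi$ is supported in a bounded set, the same lemma shows that $p_j$ and $q_j$ remain at bounded distance from points of $2L\mathbb Z^n$. These points are distinct.

In either case, the largest component of $q_j-p_j$, say the $i$-th, has absolute value at least $2L-O(1)$. In particular $\omega_i\neq0$. The segment $[p_j,q_j]$ therefore contains a point $o_j$, at distance at least $L/4$ from its ends, whose $i$-th coordinate lies in $L/2+L\mathbb Z$. Since $H\geq1/2$, the body $K_j$ contains no ball of radius greater than $2$, so $o_j$ lies within distance $2$ of $\partial K_j$.

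The limit of $K_j-o_j$ thus has non-empty boundary and contains the line $\mathbb R\omega$. It is therefore a cylinder, and the limit $F_\infty$ of $F_j(o_j+\cdot)$ is constant along some line parallel to $\omega$. However, $o_j$ is far from $2L\mathbb Z^n$, so that
$$F_\infty(x)=\mathrm{const}+E(x')+\sum_{k\in\Lambda}\pm\lambda2^{-k}S(\pm x_k+a_k),$$
where $E$ has compact support and $\Lambda$ is a set of indices containing $i$. The limits of $F_\infty$ at the two ends of the line differ by a non-empty sum of terms $\pm\lambda2^{-k}$ with distinct $k$. Such a sum cannot vanish, and this is absurd. $\square$

**4.5 - Counting solutions.** The function $F_L$ is even in each variable, and
$$\varepsilon_i\,\partial_iF_L\geq C^{-1}L^{-3}\operatorname{dist}(x_i,L\mathbb Z)\quad\text{for }0\leq x_i\leq L.$$
By (8), for each $i$, the body $K_j$ therefore comes within $O(1/L)$ of a hyperplane $\{x_i\in L\mathbb Z\}$. By Lemma 4.4.1, $K_j$ remains at bounded distance from a corner $z$, which we may take in $\{0,L\}^n$.

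Move the origin to $z$. Locally in $C^2$,
$$F_j=E+L^{-3}\sum_i\pm x_i^2+\mathrm{const}_j+O(L^{-4}),\tag{14}$$
where $\mathrm{const}_j\to0$ and $E$ does not depend on $j$. There are three cases.

1. If $z=0$, then $E=1+\Xi$.
2. If $z=(L,0,\dots,0)$, then $E=1+\lambda/2+g(r)+\chi(r)f(\eta)$.
3. Otherwise, $E$ is constant.

In the first two cases, the signs in (14) are negative for $i\geq2$. The bodies $K_j$ converge to a convex solution $K$ for $E$ which meets $\{x_1=0\}$.

**Lemma 4.5.1.** *Case 1 does not occur. In Case 2, $K$ is rotationally symmetric about the $x_1$-axis.*

**Proof:** In both cases, Lemma 4.1.2 shows that $K$ is rotationally symmetric about some line $\{x'=y\}$. Suppose that $y\neq0$. Over each parallel of $\partial K$, the function $E=H$ is constant, whilst $r$ covers a non-trivial interval. Since $E$ is strictly decreasing in $r$ over $[0,r_2]$, it follows that $\partial K$, and hence $K$, lies in $\{r\geq r_2\}$.

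Each slice of $K$ is thus a ball about $y$ not containing the origin, so $\langle x',y\rangle>0$ over $K$. By (14), the derivative of $F_j$ in the direction $(0,y)$ is negative over $K_j$ for large $j$. This contradicts (8). Hence $y=0$, and Case 1 is excluded by Lemma 4.3.1. $\square$

**Lemma 4.5.2.** *If $K_j$ and $\tilde K_j$ are convex solutions for $F_j$ which remain at bounded distance from the same corner, then $K_j=\tilde K_j$ for large $j$.*

**Proof:** Let $\Omega$ be the $x_1$-axis in Case 2, and $\mathbb R^n$ in Case 3. We first show that $K$ is unique up to translation along $\Omega$, and that $\operatorname{Ker}(J)=\{N_\omega\mid\omega\in\Omega\}$ over $\partial K$. In Case 3 this is clear, as $K$ is a ball.

In Case 2, the flux (10), with $E$ in place of $F$, vanishes identically. This determines the profile near a pole up to translation, and the second-order equation determines the rest.

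Now let $\varphi\in\operatorname{Ker}(J)$, and let $\omega$ be orthogonal to the axis. Over $\partial K\cap\{\langle x,\omega\rangle>0\}$, the function $N_\omega$ is positive, and it vanishes on the boundary. By (8), $JN_\omega$ is non-negative there, and not identically zero. The first Dirichlet eigenvalue of $J$ over this half is therefore positive, so the part of $\varphi$ which is odd under reflection in $\omega^\perp$ vanishes. Thus $\varphi$ is rotationally symmetric. It is then determined by its value at a pole, and is a multiple of the first component of $N$.

For each coordinate $x_i$ of $\Omega$, (14) gives $L^3\partial_iF_j\to\pm2x_i$ locally uniformly. By (8), $\int_Kx_i=0$. This fixes the translation, so $K_j$ and $\tilde K_j$ have the same limit.

Suppose that they are distinct along a subsequence. Write their boundaries as normal graphs of functions $u_j$ and $\tilde u_j$ over $\partial K$. The functions
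$$\varphi_j:=\frac{u_j-\tilde u_j}{\|u_j-\tilde u_j\|_{C^0}}$$
solve linear elliptic equations converging to the Jacobi equation. They therefore subconverge uniformly to a non-zero element $N_\omega$ of $\operatorname{Ker}(J)$, with $\omega\in\Omega$. Subtract the identities $\int L^3\partial_iF_j=0$ over $K_j$ and $\tilde K_j$, divide by $\|u_j-\tilde u_j\|_{C^0}$, and take limits. For each coordinate $x_i$ of $\Omega$, we obtain
$$0=\int_{\partial K}x_iN_\omega=\omega_i\operatorname{Vol}(K).$$
Hence $\omega=0$, which is absurd. $\square$

**Proof of Theorem 1.1.2:** We claim that $\mathcal U_L$ has the required property for large $L$. Otherwise, there exist $L_j\to\infty$ and $F_j\in\mathcal U_{L_j}$, each having $2^n$ distinct convex solutions. After passing to a subsequence and applying lattice translations, each of these $2^n$ sequences of solutions remains at bounded distance from a corner in $\{0,L_j\}^n$. By Lemma 4.5.1, none of these corners is the origin. Two of them therefore coincide, which contradicts Lemma 4.5.2. $\square$

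## Bibliography

[1] Alexandrov A. D., Uniqueness theorems for surfaces in the large V, *Amer. Math. Soc. Transl.* (2), **21**, (1962), 412-416

[2] Arnold V. I., First steps in symplectic topology, *Russian Math. Surveys*, **41**, (1986), no. 6, 1-21

[3] Artstein-Avidan S., Florentin D. I., An in-depth study of ball-bodies, arXiv:2505.09200

[4] Caldiroli P., Musina R., H-bubbles in a perturbative setting: the finite-dimensional reduction method, *Duke Math. J.*, **122**, (2004), 457-484

[5] Degiovanni M., Marzocchi M., A critical point theory for nonsmooth functionals, *Ann. Mat. Pura Appl.*, **167**, (1994), 73-100

[6] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer-Verlag, (2001)

[7] Goldman M., Novaga M., Volume-constrained minimizers for the prescribed curvature problem in periodic media, arXiv:1103.5161

[8] Hamilton R. S., Three-manifolds with positive Ricci curvature, *J. Differential Geom.*, **17**, (1982), 255-306

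[9] Krylov N. V., *Nonlinear elliptic and parabolic equations of the second order*, Reidel, (1987)

[10] Mazurowski L., Prescribed mean curvature min-max theory in some non-compact manifolds, arXiv:2204.07493

[11] Rosenberg H., Smith G., Degree theory of immersed hypersurfaces, arXiv:1010.1879

[12] Schneider R., *Convex bodies: the Brunn-Minkowski theory*, second edition, Cambridge University Press, (2014)

[13] Smith G., Eternal forced mean curvature flows III - Morse homology, arXiv:1601.03437

[14] Treibergs A., Wei S. W., Embedded hyperspheres with prescribed mean curvature, *J. Differential Geom.*, **18**, (1983), 513-521

[15] Tso K., Deforming a hypersurface by its Gauss-Kronecker curvature, *Comm. Pure Appl. Math.*, **38**, (1985), 867-882

[16] Yau S.-T., Problem section, in *Seminar on Differential Geometry*, Ann. of Math. Stud., **102**, (1982), 669-706

[17] Zhou X., Zhu J. J., Existence of hypersurfaces with prescribed mean curvature I - generic min-max, arXiv:1808.03527
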